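\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,esint}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\tom}{\widetilde{\omega}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title[$T1$ criteria for all exponents and all potentials]{$T1$ criteria on Hardy spaces associated to Schr\"odinger operators: all exponents and all non-negative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

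\begin{abstract}
Let $L=-\Delta+V$ on $\R^n$. Bui, Li and Ly characterised the generalised Calder\'on--Zygmund operators that are bounded on $H^p_L$ when $V$ lies in a reverse H\"older class $RH_\sigma$, $\sigma\ge n/2$, and $p$ is close to $1$. We give a necessary and sufficient $T1$ criterion for every $0<p\le1$ and every non-negative $V\in L^1_{loc}$, for a larger class of operators. The test functions are the images of polynomials under the heat semigroup. For reverse H\"older potentials one time scale suffices, and we also characterise boundedness on $BMO^\alpha_L$ for every $\alpha\ge0$. As an application we find the sharp condition on $V$ for $V^sL^{-s}$ to be bounded on $H^p_L$, $\frac{n}{n+2s}<p<1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Calder\'on--Zygmund operator $T$ with a sufficiently smooth kernel is bounded on $H^p(\R^n)$ exactly when $T^*$ annihilates the polynomials of degree at most $n(1/p-1)$; see \cite{MC}. This holds for all $0<p\le1$. We look for the corresponding statement on the Hardy spaces $H^p_L$ of a Schr\"odinger operator
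\begin{equation}\label{L}
L=-\Delta+V,\qquad 0\le V\in L^1_{loc}(\R^n),\quad n\ge1 .
\end{equation}

Earlier work on this question is set in the case
\begin{equation}\label{RH}
n\ge3,\qquad 0\not\equiv V\in RH_\sigma,\qquad n/2\le\sigma<\infty,
\end{equation}
where $V\in RH_\sigma$ means that $(\fint_BV^\sigma)^{1/\sigma}\le C\fint_BV$ for all balls $B$. One then has Shen's critical radius $\rho(x)=\sup\{r:r^{2-n}\int_{B(x,r)}V\le1\}$ and the exponent $\sigma_0=2-n/\sigma$. Criteria on BMO type spaces were found by Betancor et al.\ \cite{BCFST} for the Hermite operator and by Ma et al.\ \cite{MSTZ} under \eqref{RH}. Bui, Li and Ly \cite{BLL} introduced a class $GCZO_\rho(\gamma,\theta)$ of operators whose kernels are H\"older continuous of order $\gamma$ in an $L^\theta$ sense and decay rapidly beyond the scale $\rho$. For $\gamma<\sigma_0$ and $\frac n{n+\gamma}<p<1$ they proved that such an operator is bounded on $H^p_L$ if and only if
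\begin{equation}\label{old}
\Big(\frac{\rho(x_B)}{r_B}\Big)^{n(1/p-1)}\Big(\fint_B|T^*1-(T^*1)_B|^{\theta'}\Big)^{1/\theta'}\le C\qquad\text{whenever }r_B\le\tfrac12\rho(x_B).
\end{equation}
For $p=1$ the first factor is replaced by $\log(\rho(x_B)/r_B)$.

This theorem has been extended in several ways. Ky \cite{Ky} treated log-Dini kernels for $p=1$, on RD-spaces with a critical radius function. Dalmasso, Lezama and Toschi \cite{DLT} treated weighted BMO type spaces. The range $0<p\le1$ has been studied for model cases: Bui and Ly considered local Hardy spaces \cite{BL1} and the Hermite operator \cite{BL2}, and Dafni, Lau, Picon and Vasconcelos \cite{DLPV} obtained a complete characterisation on the local Hardy spaces $h^p$.

For rough potentials, the classical description of the Lipschitz spaces of $L$ is available only up to the order $\sigma_0$ \cite{DT}. Without \eqref{RH} the constant $1$ can be the wrong test function even for $p=1$, since the atoms of $H^1_L$ may have to cancel against a harmonic function \cite{DZ2,Pr}. We remove the restrictions on both $p$ and $V$.

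\begin{enumerate}[{\rm(i)}]
\item We prove a necessary and sufficient $T1$ criterion for every potential in \eqref{L} and every $0<p\le1$ (Theorem \ref{main}).
\item Under \eqref{RH} we reduce it to finitely many test functions at each point, and we obtain the dual criterion for all orders of smoothness (Theorem \ref{mainRH}).
\item Our operators include those of \cite[Theorem 1.2]{BLL}, and the decay that we assume cannot be weakened. We also show that the condition $\gamma<\sigma_0$ cannot simply be dropped from that theorem (Proposition \ref{sharp}).
\end{enumerate}

\subsection{Main results}
We fix $0<p\le1$ and $1<\theta\le2$, set
\[
\alpha=n(1/p-1),\qquad N=\lfloor\alpha\rfloor,
\]
and fix an integer $M>\alpha/2$. Let $\MM_Lf=\sup_{t>0}|e^{-tL}f|$. The space $H^p_L$ is the completion of $\mathbb H^p_L=\{f\in L^2:\MM_Lf\in L^p\}$ for $\|f\|_{H^p_L}=\|\MM_Lf\|_p$. For a ball $B=B(x_B,r_B)$ let $U_0(B)=B$ and $U_j(B)=2^jB\setminus2^{j-1}B$. We use the atoms of \cite{HLMMY}, normalised in $L^1$:
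\[
\A(B)=\big\{a=L^Mb:\ b\in D(L^M),\ \supp b\subset\overline B,\ \|a\|_2\le|B|^{-1/2}\big\}.
\]
With $\langle f,g\rangle=\int fg$, we put $\osc_B(g)=\sup_{a\in\A(B)}|\langle a,g\rangle|$. This is the distance in $L^2(B,dx/|B|)$ from $g$ to the annihilator of $\A(B)$, that is, to the very weak solutions of $L^Mu=0$ in $B$.

\begin{Definition}\label{defT}
A sequence $\omega=(\omega_j)_{j\ge0}$ of non-negative numbers is $p$-admissible if
\[
\sum_{k\ge0}(2^{k\alpha}\tom_k)^p<\infty,\qquad\text{where }\ \tom_k=\sum_{j\ge k}2^{(j-k)N}\omega_j .
\]
A function $m$ is an $(\omega,\theta)$-molecule for $B$ if
\[
\|m\|_{L^\theta(U_j(B))}\le\omega_j|2^jB|^{-1/\theta'},\qquad j\ge0 .
\]
We write $T\in GCZO_L(\omega,\theta)$ if $T$ is a bounded linear operator on $L^\theta$ and $Ta$ is an $(\omega,\theta)$-molecule for $B$ whenever $a\in\A(B)$.
\end{Definition}

No cancellation is asked of a molecule. The condition on $T$ is a H\"ormander condition adapted to $L$, in the spirit of \cite{DM} and of the pre-molecules of \cite{DLPV}. The sequence $2^{-j\gamma}$ is $p$-admissible exactly when $p>\frac n{n+\gamma}$. For $p=1$ admissibility is the log-Dini condition $\sum(j+1)\omega_j<\infty$. By Proposition \ref{kernels}, every $T\in GCZO_\rho(\gamma,\theta)$ with $\gamma<\sigma_0$ satisfies Definition \ref{defT} with $\omega_j=C2^{-j\gamma}$. Since the classes of \cite{BLL} decrease with $\theta$, taking $\theta\le2$ loses nothing.

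If $|g(x)|\lesssim(1+|x|)^N$ we define $\langle a,T^*g\rangle=\int Ta\cdot g$, which converges absolutely for admissible $\omega$. Let $\PP_k$ be the polynomials of degree at most $k$, with a fixed norm $|P|$. Our test functions are
\begin{equation}\label{test}
P_{B,\lambda}=e^{-\lambda^2L}\Big[P\Big(\frac{\cdot-x_B}{\lambda}\Big)\Big],\qquad P\in\PP_N,\quad\lambda\ge r_B .
\end{equation}
For $p>\frac n{n+1}$ these are just the multiples of $e^{-\lambda^2L}1$.

\begin{Theorem}\label{main}
Let $L$ be as in \eqref{L}, let $0<p\le1$, and let $T\in GCZO_L(\omega,\theta)$ with $\omega$ $p$-admissible.
\begin{enumerate}[\upshape(a)]
\item $T$ is bounded on $H^p_L$ if and only if, for each $P\in\PP_N$,
\begin{equation}\label{T1}
\sup_B\ \sup_{a\in\A(B)}\int_{r_B}^\infty\Big[\Big(\frac\lambda{r_B}\Big)^\alpha\big|\langle a,T^*P_{B,\lambda}\rangle\big|\Big]^p\,\frac{d\lambda}\lambda<\infty .
\end{equation}
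\item The estimate
\[
\osc_B(T^*P_{B,\lambda})\le C|P|\,(r_B/\lambda)^{\beta}\qquad\text{for all }B,\ \lambda\ge r_B,\ P\in\PP_N
\]
is necessary for boundedness when $\beta=\alpha$, and sufficient when $\beta>\alpha$.
\item If $\widetilde L$ is a second operator as in \eqref{L}, then {\upshape(a)} and {\upshape(b)} hold for $T:H^p_L\to H^p_{\widetilde L}$, with $\widetilde L$ in place of $L$ in \eqref{test}. In particular, $T$ is bounded from $H^p_L$ to $H^p$ if and only if $\langle a,T^*P\rangle=0$ for all atoms $a$ and all $P\in\PP_N$.
\end{enumerate}
\end{Theorem}

For general $V$ we do not know whether the supremum over $a$ in \eqref{T1} can be moved inside the integral. Under \eqref{RH} the integral can be removed altogether.

Write $\rho_B=\rho(x_B)$, $R=c_0\rho_B$ and $P_B=P_{B,R}$, where $c_0=c_0(V,N)\in(0,1]$ is chosen in Section \ref{secRH}. Let $\QQ(x_B)$ be the space of those $P\in\PP_N$ for which
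\[
e^{-(R^2-t)L}\Big[P\Big(\frac{\cdot-x_B}{R}\Big)\Big](x)=O\big((|x-x_B|+\sqrt t)^N\big)\qquad\text{as }x\to x_B,\ t\downarrow0 .
\]
The corresponding $P_B$ play the role of the homogeneous polynomials of degree $N$ at $x_B$. We set $BMO^\alpha_L=(H^p_L)^*$; for $\alpha<\min\{\sigma_0,1\}$ this is the space used in \cite{BLL,MSTZ}. We shall see that under \eqref{RH} each $Ta$ lies in $H^p_L$. Boundedness of $T^*$ on $BMO^\alpha_L$ then means that $|\ell(Tf)|\le C\|\ell\|\|f\|_{H^p_L}$ for all $\ell\in BMO^\alpha_L$ and all finite linear combinations $f$ of atoms.

\begin{Theorem}\label{mainRH}
Assume \eqref{RH}, let $0<p\le1$, and let $T\in GCZO_L(\omega,\theta)$ with $\omega$ $p$-admissible. Say that $(C_q)$ holds if, for all balls with $r_B\le c_0\rho_B/2$,
\begin{equation}\label{C1}
\Big(\frac{\rho_B}{r_B}\Big)^\alpha\osc_B(T^*P_B)\le C|P|,\qquad P\in\PP_N,
\end{equation}
and, in case $\alpha$ is an integer, also
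\begin{equation}\label{C2}
\Big(\frac{\rho_B}{r_B}\Big)^\alpha\Big(\log\frac{\rho_B}{r_B}\Big)^{1/q}\osc_B(T^*P_B)\le C|P|,\qquad P\in\QQ(x_B).
\end{equation}
\begin{enumerate}[\upshape(a)]
\item $T$ is bounded on $H^p_L$ if and only if $(C_p)$ holds.
\item $T^*$ is bounded on $BMO^\alpha_L$ if and only if $(C_1)$ holds.
\item If $\alpha\le\sigma_0$ and $\alpha<1$, then $P_B$ may be replaced by the constant $P$, so that the conditions concern $T^*1$ alone.
\end{enumerate}
\end{Theorem}

Part (c) is the form that the criterion \eqref{old} takes here. The exponent $1/p$ of the logarithm was found for $h^p$ in \cite{DLPV}. The next result shows that our hypotheses are needed.

\begin{Proposition}\label{sharp}
\begin{enumerate}[\upshape(a)]
\item Let $n\ge3$ and $0\le\sigma_0<\alpha<1$. There are $V\in RH_\sigma$ and $T\in GCZO_\rho(1,\theta)$ such that \eqref{old} holds but $T$ is unbounded on $H^p_L$.
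\item Let $\omega$ be positive and non-increasing, with $4^{jM}\omega_j$ non-decreasing and $\tom_0<\infty$. If $\omega$ is not $p$-admissible, then some $T\in GCZO_{-\Delta}(\omega,\theta)$ with $T^*P=0$ for all $P\in\PP_N$ is unbounded on $H^p$.
\end{enumerate}
\end{Proposition}

The proofs compute the $H^p_L$ norm of a molecule $m$ from the moments of $e^{-tL}m$. In self-similar variables the free heat flow has a spectral gap after each order of moments. A non-negative potential can only add dissipation, so the gap can be used with no regularity of $V$. The variables and the weighted space are those of Escobedo and Kavian \cite{EK}; for the role of moments in the free flow see \cite{DuZu}. For Theorem \ref{mainRH} we also use a monotone indefinite quadratic form, an idea taken from the cone condition for inertial manifolds \cite{MPS}.

\subsection{Applications}
In \cite{BLL} the operators $V^sL^{-s}$ were shown to be bounded on $H^p_L$ for $\alpha<\min\{s\sigma_0,1\}$. We obtain an exact condition.

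\begin{Theorem}\label{appl1}
Assume \eqref{RH}, and let $0<s\le1$ and $\frac n{n+2s}<p<1$. Then $V^sL^{-s}$ is bounded on $H^p_L$ if and only if
\begin{equation}\label{morrey}
r_B^{2s}\fint_BV^s\le C\Big(\frac{r_B}{\rho_B}\Big)^\alpha\qquad\text{whenever }r_B\le\rho_B .
\end{equation}
This holds for every $V\in RH_\sigma$ if $\alpha\le s\sigma_0$, and fails for some $V\in RH_\sigma$ if $\alpha>s\sigma_0$.
\end{Theorem}

The second application lies outside \eqref{RH}.

\begin{Theorem}\label{appl2}
Let $n\ge3$, $\tau>0$ and $V(x)=\tau(\tau+n-2)|x|^{-2}$. For $\frac n{n+2}<p\le1$, the operator $VL^{-1}$ is bounded on $H^p_L$ if and only if $p>\frac n{n+\tau}$.
\end{Theorem}

Here $T^*1=1$ for every $\tau$, so $T^*1$ alone does not reveal the threshold.

Section 2 collects known facts. Section 3 contains the estimates for molecules, Section 4 deduces the criteria, and Section 5 treats the applications and examples. Implicit constants may depend on $n,p,\theta,M,\omega,V$ and $T$, but never on the ball, the atom or the molecule.

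\section{Preliminaries}

The operator $L$ is defined by its quadratic form. Let $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. The heat kernel of $L$ satisfies (see \cite{Ou})
\begin{equation}\label{gauss}
0\le p_t(x,y)\le G_t(x-y),\qquad|\partial_t^kp_t(x,y)|\le C_kt^{-k-n/2}e^{-|x-y|^2/ct}.
\end{equation}
In particular $\MM_L$ is bounded on $L^\theta$.

Since $L$ is local, $Lu$ is supported in $\overline B$ whenever $u\in D(L)$ is. In that case $\|u\|_2^2\lesssim r_B^2\|\nabla u\|_2^2\le r_B^2\|Lu\|_2\|u\|_2$. Hence
\begin{equation}\label{bsize}
\|L^kb\|_2\lesssim r_B^{2(M-k)}|B|^{-1/2}\qquad\text{for }a=L^Mb\in\A(B),\ 0\le k\le M .
\end{equation}
So, up to constants, the functions $r_B^{-\alpha}a$ are the $(p,2,M)$-atoms of Song and Yan, and their theorem reads as follows. We write $\mathcal N_Af(x)=\sup_{|x-z|<A\lambda}|e^{-\lambda^2L}f(z)|$.

\begin{Proposition}[{\cite[Theorems 1.1 and 3.1, Lemma 2.2]{SY}}]\label{SY}
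For $f\in L^2$ we have $\|\mathcal N_Af\|_p\le C_A\|\MM_Lf\|_p$. For $a\in\A(B)$ we have $\|a\|_{H^p_L}\lesssim r_B^\alpha$. Every $f\in\mathbb H^p_L$ is a sum $\sum c_ir_{B_i}^{-\alpha}a_i$, convergent in $L^2$, with $a_i\in\A(B_i)$ and $\sum|c_i|^p\lesssim\|f\|^p_{H^p_L}$.
\end{Proposition}

Let $g\in L^\theta$ with $\MM_Lg\in L^p$. Then $e^{-tL}g\in\mathbb H^p_L$, and dominated convergence gives
\begin{equation}\label{limits}
\lim_{t\to0}\|\MM_L(e^{-tL}g-g)\|_p=0,\qquad\lim_{t\to\infty}\|\MM_Le^{-tL}g\|_p=0 .
\end{equation}
Thus $g$ is an element of $H^p_L$ of norm $\|\MM_Lg\|_p$, and by Fatou's lemma the bound for $\mathcal N_A$ holds for $g$.

The atomic series also converges in $L^p$, hence in $L^\theta$. Consequently an operator $T$ bounded on $L^\theta$ is bounded from $H^p_L$ to $H^p_{\widetilde L}$ if and only if
\begin{equation}\label{onatoms}
\|\MM_{\widetilde L}Ta\|_p\lesssim r_B^\alpha\qquad\text{for all }B\text{ and all }a\in\A(B).
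\end{equation}

If $s$ is a positive integer, \eqref{gauss} gives $|L^sp_t(\cdot,y)(x)|\lesssim(\sqrt t+|x-y|)^{-n-2s}$. The same follows for $0<s<1$ from $L^se^{-tL}=c_s\int_0^\infty Le^{-(t+u)L}u^{-s}du$. Therefore, for these $s$,
\begin{equation}\label{Lsp}
\|L^sp_t(\cdot,y)\|_{H^p_L}\lesssim t^{\alpha/2-s}\qquad\text{if }s>\alpha/2 .
\end{equation}

\begin{Lemma}\label{RHfacts}
Assume \eqref{RH}. There are $\delta\in(\sigma_0,2)$ and $\varsigma,c_1\in(0,1)$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $\rho(y)\lesssim\rho(x)(1+|x-y|/\rho(x))^{1-\varsigma}$, and $\rho(y)\sim\rho(x)$ if $|x-y|\lesssim\rho(x)$.
\item $V\,dx$ is doubling, and $r_B^2\fint_BV\lesssim(r_B/\rho_B)^\delta(1+r_B/\rho_B)^C$ for all $B$.
\item For each $A>0$ and $k\ge0$, the second bound in \eqref{gauss} holds with the extra factor $C_A(1+\sqrt t/\rho(x))^{-A}$. If $\delta'<\min\{\delta,1\}$ and $|h|\le\sqrt t$, then $|p_t(x+h,y)-p_t(x,y)|\lesssim(|h|/\sqrt t)^{\delta'}G_{ct}(x-y)$.
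\item $p_t(x,y)\gtrsim t^{-n/2}$ if $x,y\in B(x_0,\sqrt t)$ and $\sqrt t\le c_1\rho(x_0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Gehring's lemma $V\in RH_{\sigma_1}$ for some $\sigma_1>\sigma$; put $\delta=2-n/\sigma_1$. Parts (i) and (ii) are in \cite{Sh}. Part (iii) for $k=0$ is in \cite{DZ1}, and $k\ge1$ follows from $L^ke^{-tL}=e^{-tL/2}L^ke^{-tL/2}$. For (iv), Duhamel's formula and (ii) give
\[
G_t(x-y)-p_t(x,y)\lesssim t^{-n/2}\int_0^t\big(G_u*V(x)+G_u*V(y)\big)du\lesssim t^{-n/2}\big(\sqrt t/\rho(x_0)\big)^\delta.\qedhere
\]
\end{proof}

Replacing $V$ by $r^2V(x_0+r\,\cdot)$ replaces $\rho$ by $r^{-1}\rho(x_0+r\,\cdot)$ and changes none of the constants in this section. We may therefore work on the unit ball.

\section{Molecules and the heat flow}

\subsection{Self-similar variables}
Let $G=G_1$ and $\HH=L^2(\R^n,G^{-1}dy)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. Note that $\|v\|_1\le\|v\|$. The operator $H=-2\Delta-y\cdot\nabla-n$ is self-adjoint on $\HH$. The functions $\partial^\beta G$ form an orthogonal basis, and $H\partial^\beta G=|\beta|\partial^\beta G$.

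Let $\Pi_k$ be the orthogonal projection onto $\PP_kG$, with $\Pi_{-1}=0$ and $\Pi_k^\perp=I-\Pi_k$. Taking $|P|=\|PG\|$, we have
\begin{equation}\label{proj}
\|\Pi_kv\|=\sup\{|\langle v,P\rangle|:P\in\PP_k,\ |P|\le1\}.
\end{equation}

Write $f^{[\lambda]}(y)=\lambda^nf(\lambda y)$. A \emph{flow starting at $\lambda_0$} is a family
\[
v(\lambda)=\big(e^{-(\lambda^2-\lambda_0^2)L}f\big)^{[\lambda]},\qquad\lambda\ge\lambda_0,\qquad\text{where }f^{[\lambda_0]}\in\HH .
\]
If $V=0$ then $v(\lambda)=(\lambda_0/\lambda)^Hv(\lambda_0)$. In general $|v(\lambda)|\le(\lambda_0/\lambda)^H|v(\lambda_0)|$ by \eqref{gauss}, so $\|v(\lambda)\|$ is non-increasing.

If $V$ is bounded, Duhamel's formula and maximal $L^2$-regularity for $H$ show that $v$ is continuous, locally absolutely continuous for $\lambda>\lambda_0$, and satisfies
\begin{equation}\label{ode}
\lambda v'=-Hv-V_\lambda v\quad\text{a.e.},\qquad V_\lambda(y)=2\lambda^2V(\lambda y).
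\end{equation}
For general $V$, the flows of the potentials $\min\{V,i\}$ converge boundedly in $\HH$ to $v(\lambda)$ as $i\to\infty$, by the Feynman--Kac formula and dominated convergence. Each differential inequality below holds uniformly for these truncations and is used only in integrated form. We may therefore argue as if $V$ were bounded.

Fix $\kappa$ with $\alpha<\kappa<N+1$.

\begin{Lemma}\label{step}
There are constants $C$ and $A$, independent of $V$, such that every flow satisfies
\begin{align}
\|v(2\lambda)\|&\le2^{-\kappa}\|v(\lambda)\|+C\Big(\int_\lambda^{2\lambda}\|\Pi_Nv(\nu)\|^p\frac{d\nu}\nu\Big)^{1/p},\label{step1}\\
\|v(2\lambda)\|&\le2^{-\kappa}\|v(\lambda)\|+C\int_\lambda^{2\lambda}\|v(\nu)\|_{L^1(B(0,A))}\frac{d\nu}\nu.\label{step2}
\end{align}
\end{Lemma}

\begin{proof}
Since $V_\lambda\ge0$, equation \eqref{ode} gives
\[
\frac\lambda2\frac d{d\lambda}\|v\|^2\le-(Hv,v)\le-(N+1)\big(\|v\|^2-\|\Pi_Nv\|^2\big).
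\]
Hence
\[
\|v(2\lambda)\|\le2^{-N-1}\|v(\lambda)\|+C\Big(\int_\lambda^{2\lambda}\|\Pi_Nv\|^2\frac{d\nu}\nu\Big)^{1/2}.
\]
We have $\|\Pi_Nv(\nu)\|\le\|v(\lambda)\|$ for $\nu\ge\lambda$. So for $0<q\le1$ and $\varepsilon>0$, Young's inequality bounds the last term by
\[
C\|v(\lambda)\|^{1-q/2}\Big(\int_\lambda^{2\lambda}\|\Pi_Nv\|^q\frac{d\nu}\nu\Big)^{1/2}\le\varepsilon\|v(\lambda)\|+C_\varepsilon\Big(\int_\lambda^{2\lambda}\|\Pi_Nv\|^q\frac{d\nu}\nu\Big)^{1/q}.
\]
Take $2\varepsilon=2^{-\kappa}-2^{-N-1}$. The choice $q=p$ gives \eqref{step1}. By \eqref{proj} and the Cauchy--Schwarz inequality,
\[
\|\Pi_Nv\|\lesssim(1+A)^N\|v\|_{L^1(B(0,A))}+\|v\|\Big(\int_{|y|>A}(1+|y|)^{2N}G\Big)^{1/2}.
\]
The choice $q=1$, with $A$ large, now gives \eqref{step2}.
\end{proof}

\subsection{The Hardy norm of a molecule}
For the rest of Section 3, $\omega$ is $p$-admissible and $m$ is an $(\omega,\theta)$-molecule for $B_0=B(0,1)$. We write $U_j=U_j(B_0)$ and $m^k=m\chi_{2^kB_0}$. Since $\|m\|_{L^1(U_j)}\le\omega_j$, we have $\|m-m^k\|_1\le\tom_k$. Consider the flows
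\[
v_j(\lambda)=\big(e^{-\lambda^2L}(m\chi_{U_j})\big)^{[\lambda]}\quad(\lambda\ge2^j),\qquad v^k=\sum_{j\le k}v_j,
\]
and put $X_k=\|v^k(2^k)\|$. From $\|G(\cdot-z)\|=e^{|z|^2/4}$ and Minkowski's inequality,
\begin{equation}\label{inject}
\|v_j(2^j)\|\le2\omega_j,\qquad X_{k+1}\le\|v^k(2^{k+1})\|+2\omega_{k+1}.
\end{equation}

Define $\mu(\lambda)\in\PP_NG$ by
\[
\langle\mu(\lambda),P\rangle=\langle m,P_{B_0,\lambda}\rangle,\qquad P\in\PP_N .
\]
We have $\langle v^k(\lambda),P\rangle=\langle m^k,P_{B_0,\lambda}\rangle$ and $|P_{B_0,\lambda}(x)|\lesssim|P|(1+|x|/\lambda)^N$. Hence
\begin{equation}\label{mutail}
\|\mu(\lambda)-\Pi_Nv^k(\lambda)\|\lesssim\tom_k,\qquad2^k\le\lambda\le2^{k+1}.
\end{equation}

For non-negative sequences and $p\le q\le1$ put $[x]_q=(\sum_k(2^{k\alpha}x_k)^q)^{1/q}$. Then $[\tom]_q\lesssim1$, and because $\kappa>\alpha$,
\begin{equation}\label{conv}
\Big[\Big(\sum_{i\le k}2^{-(k-i)\kappa}x_i\Big)_k\Big]_q\lesssim[x]_q .
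\end{equation}
Finally let $\|g\|_*=\int_0^\infty\lambda^\alpha\|e^{-\lambda^2L}g\|_1\,d\lambda/\lambda$.

\begin{Proposition}\label{molnorm}
For every $V$ as in \eqref{L},
\[
1+\|\MM_Lm\|_p\ \sim\ 1+[X]_p\ \sim\ 1+\Big(\int_1^\infty\big(\lambda^\alpha\|\mu(\lambda)\|\big)^p\frac{d\lambda}\lambda\Big)^{1/p}\ \gtrsim\ \sup_{\lambda\ge1}\lambda^\alpha\|\mu(\lambda)\| .
\]
If $p<1$, then also $1+\|m\|_*\sim1+[X]_1$.
\end{Proposition}

\begin{proof}
\emph{Step 1: $X$ and $\mu$.} By \eqref{mutail}, $\|\mu(\lambda)\|\lesssim X_k+\tom_k$ on $[2^k,2^{k+1}]$. This bounds both expressions in $\mu$ by $C(1+[X]_p)$. Conversely, \eqref{step1}, \eqref{inject} and \eqref{mutail} give
\begin{equation}\label{rec}
X_{k+1}\le2^{-\kappa}X_k+C(Y_k+\tom_k)
\end{equation}
with $Y_k=(\int_{2^k}^{2^{k+1}}\|\mu\|^pd\lambda/\lambda)^{1/p}$. Iterating and using \eqref{conv}, we get $[X]_p\lesssim1+[Y]_p$. This proves the second equivalence.

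\emph{Step 2: the lower bound for $\MM_Lm$.} By \eqref{step2}, the recursion \eqref{rec} also holds with $Y_k$ replaced by
\[
Z_k=\int_{2^k}^{2^{k+1}}\|e^{-\lambda^2L}m\|_{L^1(B(0,A\lambda))}\frac{d\lambda}\lambda\lesssim2^{kn}\inf_{U_k}\mathcal N_{A+1}m .
\]
Thus $[X]_q\lesssim1+[Z]_q$. Since $(\alpha+n)p=n$, we have $[Z]_p\lesssim\|\mathcal N_{A+1}m\|_p\lesssim\|\MM_Lm\|_p$.

\emph{Step 3: the upper bound for $\MM_Lm$.} If $\lambda^2\le u\le7\lambda^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{pointwise}
|e^{-uL}f(x)|\le\|f^{[\lambda]}\|\,\big(G_u^2*G_{\lambda^2}(x)\big)^{1/2}\lesssim\|f^{[\lambda]}\|\,\lambda^{-n}e^{-c|x|^2/\lambda^2}.
\end{equation}
Let $k\ge0$ and $x\in U_{k+2}$, so that $x$ is at distance at least $2^k$ from $2^kB_0$. We estimate $|e^{-tL}m^k(x)|$ in three ranges of $t$.
\begin{itemize}
\item If $t\ge2\cdot4^k$, it is at most $C2^{-kn}\|e^{-4^kL}m^k\|_1\le C2^{-kn}X_k$.
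\item If $2\cdot4^i\le t<2\cdot4^{i+1}$ with $0\le i<k$, apply \eqref{pointwise} to $f=e^{-4^iL}m^i$ and \eqref{gauss} to $m^k-m^i$. This gives the bound $C2^{-in}e^{-c4^{k-i}}(X_i+\tom_i)$.
\item If $t<2$, it is at most $Ce^{-c4^k}\tom_0$.
\end{itemize}
It follows that
\[
\|\MM_Lm^k\|_{L^p(U_{k+2})}\lesssim2^{k\alpha}\sum_{i\le k}2^{-(k-i)\kappa}(X_i+\tom_i).
\]
By H\"older's inequality and the $L^\theta$ bound for $\MM_L$,
\[
\|\MM_L(m-m^k)\|_{L^p(U_{k+2})}\lesssim2^{kn(1/p-1/\theta)}\|m-m^k\|_\theta\lesssim2^{k\alpha}\tom_k,
\]
and likewise $\|\MM_Lm\|_{L^p(2B_0)}\lesssim1$. Summing $p$-th powers and using \eqref{conv}, we obtain $\|\MM_Lm\|_p\lesssim1+[X]_p$.

\emph{Step 4: the norm $\|m\|_*$.} Step 2 gives $[X]_1\lesssim1+[Z]_1\lesssim1+\|m\|_*$. Conversely, $\|e^{-\lambda^2L}m\|_1$ is at most $X_k+\tom_k$ for $\lambda\ge2^k$, and at most $\tom_0$ for $\lambda\le1$. Since $\alpha>0$, this gives $\|m\|_*\lesssim1+[X]_1$.
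\end{proof}

\subsection{Reverse H\"older potentials}\label{secRH}
Now assume \eqref{RH}. For $P\in\PP_N$ and $\lambda\le\rho(0)$, Lemma \ref{RHfacts}(ii) gives
\[
(V_\lambda PG,PG)=\int V_\lambda|P(y)|^2G\,dy\lesssim(\lambda/\rho(0))^\delta|P|^2 .
\]
We choose $c_0\le c_1$ so small that, with $R=c_0\rho(0)$,
\begin{equation}\label{small}
(V_\lambda\xi,\xi)\le e(\lambda)\|\xi\|^2,\qquad e(\lambda):=\tfrac14(\lambda/R)^\delta,\qquad\xi\in\PP_NG,\ \lambda\le R .
\end{equation}

Above the scale $R$ all flows decay quickly.

\begin{Lemma}\label{decay}
Every flow satisfies $\|v(\lambda')\|\lesssim(\lambda/\lambda')^{N+1}\|v(\lambda)\|$ for $\lambda'\ge\lambda\ge R/2$.
\end{Lemma}

\begin{proof}
The map $v(\lambda)\mapsto v(2\lambda)$ has kernel $k_\lambda(y,z)=(2\lambda)^np_{3\lambda^2}(2\lambda y,\lambda z)$. It is dominated by the kernel of $2^{-H}$, a Hilbert--Schmidt operator on $\HH$. For $\lambda\ge\rho(0)$, Lemma \ref{RHfacts}(i) and (iii) also give
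\[
k_\lambda(y,z)\lesssim\rho(\lambda z)/\lambda\lesssim(\rho(0)/\lambda)^\varsigma(1+|z|).
\]
By dominated convergence, the Hilbert--Schmidt norm is at most $2^{-N-1}$ once $\lambda\ge C\rho(0)$. Iterate this, and use the monotonicity of $\|v\|$ on $[R/2,C\rho(0)]$.
\end{proof}

Below the scale $R$, the modes of order at most $k$ separate from the others.

\begin{Lemma}\label{dich}
Let $0\le k\le N$ and $0<\lambda_0\le\lambda_1\le R$. The following hold with constants independent of $\lambda_0$ and $\lambda_1$.
\begin{enumerate}[\upshape(a)]
\item If $v$ is a flow starting at $\lambda_0$ and $\lambda_0\le\lambda\le\lambda_1$, then
\[
\|v(\lambda)\|\lesssim(\lambda_1/\lambda)^k\|\Pi_kv(\lambda_1)\|+(\lambda_0/\lambda)^{k+1}\|\Pi_k^\perp v(\lambda_0)\| .
\]
\item For $\xi\in\HH$ there is a unique flow $w=W_k\xi$ starting at $\lambda_0$ with $w(\lambda_0)\in\PP_kG$ and $\Pi_kw(R)=\Pi_k\xi$. It satisfies $\|w(\lambda)\|\lesssim(R/\lambda)^k\|\Pi_k\xi\|$ on $[\lambda_0,R]$.
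\item Let $v$ be a flow starting at $\lambda_1\ge2\lambda_0$, and let $w=W_k(v(R))$. Then
\begin{align*}
\|w(\lambda)\|&\lesssim(\lambda_1/\lambda)^k\|v(\lambda_1)\|&&(\lambda_0\le\lambda\le\lambda_1),\\
\|v(\lambda)-w(\lambda)\|&\lesssim(\lambda_1/\lambda)^{k+1}\|v(\lambda_1)\|&&(\lambda_1\le\lambda\le R).
\end{align*}
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Phi(v)=\|\Pi_kv\|^2-\|\Pi_k^\perp v\|^2$. When we differentiate $\Phi$ along \eqref{ode}, the mixed terms cancel because $H+V_\lambda$ is symmetric. By \eqref{small} and $V_\lambda\ge0$,
\begin{align*}
\frac\lambda2\frac d{d\lambda}\Phi(v)&=-\big((H+V_\lambda)\Pi_kv,\Pi_kv\big)+\big((H+V_\lambda)\Pi_k^\perp v,\Pi_k^\perp v\big)\\
&\ge-(k+e(\lambda))\|\Pi_kv\|^2+(k+1)\|\Pi_k^\perp v\|^2 .
\end{align*}
The last line is at least each of
\[
-(k+e(\lambda))\Phi(v),\qquad-(k+1)\Phi(v),\qquad-(k+\tfrac12)\Phi(v)+\tfrac14\|v\|^2 .
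\]
We integrate these three inequalities, using $\int_0^Re(\lambda)\,d\lambda/\lambda\lesssim1$ and the monotonicity of $\|v\|$. For $\lambda_0\le\lambda\le\lambda_1$ this gives
\begin{gather}
\Phi(v(\lambda))\le C(\lambda_1/\lambda)^{2k}\|\Pi_kv(\lambda_1)\|^2,\label{F1}\\
\lambda^{2k+2}\Phi(v(\lambda))\text{ is non-decreasing on }[\lambda_0,R],\label{F2}\\
\|v(\lambda)\|^2\lesssim\Phi(v(\lambda))-2^{-2k-1}\Phi(v(\lambda/2))\qquad\text{if }\lambda\ge2\lambda_0 .\label{F3}
\end{gather}

(a) For $\lambda\ge2\lambda_0$, insert \eqref{F1} and \eqref{F2} into \eqref{F3}. For $\lambda<2\lambda_0$, use $\|v(\lambda)\|^2\le\Phi(v(\lambda_0))+2\|\Pi_k^\perp v(\lambda_0)\|^2$ and \eqref{F1}.

(b) By (a) with $\lambda_1=R$, the linear map $w(\lambda_0)\mapsto\Pi_kw(R)$ of $\PP_kG$ into itself is injective, hence bijective. The bound also comes from (a).

(c) By \eqref{F2}, $\Phi(w)\ge0$ on $[\lambda_0,R]$. So \eqref{F3} gives $\Phi(w(\lambda_1))\ge c\|w(\lambda_1)\|^2$. On the other hand $\Phi(v-w)\le0$ at $R$, hence at $\lambda_1$ by \eqref{F2}. Thus at $\lambda_1$,
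\[
0\ge\Phi(w-v)\ge c\|w\|^2-2\|w\|\|v\|-\|v\|^2,
\]
which yields $\|w(\lambda_1)\|\lesssim\|v(\lambda_1)\|$. Now apply (a) to $w$ on $[\lambda_0,\lambda_1]$ and to $v-w$ on $[\lambda_1,R]$.
\end{proof}

For $\xi\in\PP_NG$ put $J\xi=\Pi_N[(W_{N-1}\xi)(R)]$, where $W_{-1}=0$. Since $J\xi$ depends only on $\Pi_{N-1}\xi$ and $\Pi_{N-1}J\xi=\Pi_{N-1}\xi$, the map $J$ is a projection. It depends on $\lambda_0$, but $\|J\|\lesssim1$. Fix a sequence $\lambda_0\to0$ along which $J$ converges to a projection $J_0$.

\begin{Lemma}\label{annih}
$\QQ(0)$ is the annihilator of $\ran J_0$ in $\PP_N$. Moreover $|P_{B_0,R}(x)|\lesssim|P|(|x|/R)^N$ for all $P\in\QQ(0)$ and all $x\ne0$.
\end{Lemma}

\begin{proof}
For $N=0$ this is clear, so let $N\ge1$. Put $g_t=e^{-(R^2-t)L}[P(\cdot/R)]$. Then $|g_t(x)|\lesssim|P|(1+|x|/R)^N$ for $0\le t<R^2$.

If $P\in\QQ(0)$, it follows that $|g_t(x)|\le C_{P,R}(|x|+\sqrt t)^N$ for all $x$ and $0<t<R^2$. With $w=W_{N-1}\xi$, Lemma \ref{dich}(b) gives
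\[
|\langle J\xi,P\rangle|=\Big|\int w(\lambda_0)(y)\,g_{\lambda_0^2}(\lambda_0y)\,dy\Big|\le C_{P,R}\lambda_0^N\|w(\lambda_0)\|\le C_{P,R}\lambda_0\|\xi\| .
\]
Letting $\lambda_0\to0$, we see that $P$ annihilates $\ran J_0$.

Conversely, let $P$ annihilate $\ran J_0$. Take $x$ and $t\ge0$ with $0<\lambda_1:=2(|x|+\sqrt t)\le R$. Then $v(\lambda)=p_{\lambda^2-t}(x,\cdot)^{[\lambda]}$ is a flow starting at $\lambda_1$, with $\|v(\lambda_1)\|\lesssim1$ and $g_t(x)=\langle v(R),P\rangle$. Lemma \ref{dich}(c) with $k=N-1$ gives $\|(I-J)\Pi_Nv(R)\|\lesssim(\lambda_1/R)^N$ for small $\lambda_0$, and so the same holds for $J_0$. Hence
\[
|g_t(x)|=|\langle(I-J_0)\Pi_Nv(R),P\rangle|\lesssim|P|(\lambda_1/R)^N .
\]
So $P\in\QQ(0)$. Taking $t=0$ gives the last assertion for $|x|\le R/2$, and for larger $x$ it follows from the first bound on $g_0$.
\end{proof}

\begin{Proposition}\label{onescale}
Assume \eqref{RH} and let $p\le q\le1$. If $R<2$ then $[X]_q\lesssim1$. If $R\ge2$ then
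\[
1+[X]_q\sim1+R^\alpha\|\mu(R)\|+\chi_{\mathbb Z}(\alpha)\,R^\alpha(\log R)^{1/q}\sup_{P\in\QQ(0),\,|P|\le1}|\langle\mu(R),P\rangle| .
\]
In particular $m\in H^p_L$.
\end{Proposition}

\begin{proof}
If $R<2$, Lemma \ref{decay} and \eqref{inject} give $X_k\lesssim\sum_{j\le k}2^{-(k-j)(N+1)}\omega_j$, and \eqref{conv} applies.

Now let $2^{k_*}\le R<2^{k_*+1}$ with $k_*\ge1$. Take $\lambda_0\le1/2$, and put $w=W_N\mu(R)$ and $w_j=W_N(v_j(R))$ for $j\le k_*$. For $k\le k_*$,
\[
v^k-w=\sum_{j\le k}(v_j-w_j)-\sum_{k<j\le k_*}w_j+W_N\big(v^{k_*}(R)-\mu(R)\big).
\]
Lemma \ref{dich}(b) and (c), together with \eqref{inject} and \eqref{mutail}, give
\[
\|v^k(2^k)-w(2^k)\|\lesssim\sum_{j\le k}2^{-(k-j)(N+1)}\omega_j+\tom_k .
\]
For $k>k_*$, Lemma \ref{decay} gives
\[
X_k\lesssim2^{-(k-k_*)(N+1)}X_{k_*}+\sum_{k_*<j\le k}2^{-(k-j)(N+1)}\omega_j .
\]
By \eqref{conv} we conclude that
\[
1+[X]_q\sim1+S(w),\qquad S(w):=\Big(\sum_{k=0}^{k_*}\big(2^{k\alpha}\|w(2^k)\|\big)^q\Big)^{1/q}.
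\]
The term $k=k_*$ shows that $S(w)\gtrsim R^\alpha\|w(R)\|\ge R^\alpha\|\mu(R)\|$. If $\alpha>N$, Lemma \ref{dich}(b) gives $S(w)\lesssim R^\alpha\|\mu(R)\|$, and we are done.

Let $\alpha=N$. Split $w=w'+w''$ with $w'=W_{N-1}\mu(R)$. Lemma \ref{dich}(b) gives $S(w')\lesssim R^N\|\mu(R)\|$. The flow $w''$ starts in $\PP_NG$, and
\[
\Pi_{N-1}w''(R)=0,\qquad\Pi_Nw''(R)=(I-J)\mu(R).
\]
Therefore, for $1\le\lambda\le R$,
\[
\lambda^N\|w''(\lambda)\|\lesssim R^N\|\Pi_Nw''(R)\|\le R^N\|w''(R)\|\lesssim\lambda^N\|w''(\lambda)\| .
\]
The first inequality is Lemma \ref{dich}(b). The last is Lemma \ref{dich}(a) on $[\lambda,R]$ with $k=N-1$, or monotonicity if $N=0$. So the terms of $S(w'')$ are all comparable, and
\[
S(w)\sim R^N\|\mu(R)\|+R^N(\log R)^{1/q}\|(I-J)\mu(R)\| .
\]
The constants and $[X]_q$ do not depend on $\lambda_0$. In the resulting estimate for $1+[X]_q$ we may thus replace $J$ by $J_0$. Finally, $\|(I-J_0)\mu(R)\|$ is comparable to the distance from $\mu(R)$ to $\ran J_0$. By Lemma \ref{annih}, that distance is the supremum in the statement.
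\end{proof}

\section{Proof of the $T1$ criteria}

Given $a\in\A(B)$, put $m(y)=r_B^n\,Ta(x_B+r_By)$. This is an $(\omega,\theta)$-molecule for $B_0$. We apply Section 3 to $m$, with the potential $r_B^2V(x_B+r_B\,\cdot)$. The $H^p$ norm and the $*$-norm of $m$ for this potential equal $r_B^{-\alpha}\|\MM_LTa\|_p$ and $r_B^{-\alpha}\|Ta\|_*$. Moreover
\[
\langle\mu(\lambda),P\rangle=\langle a,T^*P_{B,\lambda r_B}\rangle,
\]
and under \eqref{RH} the number $R$ of Section \ref{secRH} becomes $c_0\rho_B/r_B$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Part (a) and the necessity in (b) follow from \eqref{onatoms} and Proposition \ref{molnorm}, since $\PP_N$ is finite dimensional. The estimate in (b) with $\beta>\alpha$ implies \eqref{T1}.

Section 3 uses nothing about $m$ except its size. So the same argument applies with the potential of $\widetilde L$, which gives the first assertion of (c).

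Let $\widetilde L=-\Delta$. Then $P_{B,\lambda}=(e^\Delta P)((\cdot-x_B)/\lambda)$, and $e^\Delta$ is a bijection of $\PP_N$. If $e^\Delta P$ is a monomial $Q$ of degree $d\le N$, the integral in \eqref{T1} equals
\[
r_B^{-\alpha p}\,\big|\langle a,T^*[Q(\cdot-x_B)]\rangle\big|^p\int_{r_B}^\infty\lambda^{(\alpha-d)p}\frac{d\lambda}\lambda .
\]
This is zero if the pairing vanishes, and infinite otherwise.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mainRH}]
(a) Combine \eqref{onatoms} with Propositions \ref{molnorm} and \ref{onescale} for $q=p$, and take the supremum over $a\in\A(B)$.

(b) For $p=1$ this is (a) and the Hahn--Banach theorem. Let $p<1$. We claim that, for finite linear combinations $g$ of molecules,
\begin{equation}\label{envelope}
\sup_{\|\ell\|\le1}|\ell(g)|\sim\|g\|_* .
\end{equation}
Granting this, $T^*$ is bounded if and only if $\|Tf\|_*\lesssim\|f\|_{H^p_L}$ for finite combinations $f$ of atoms. Atomic series converge in $L^\theta$, so by Fatou's lemma this is equivalent to $\|Ta\|_*\lesssim r_B^\alpha$ for all $a\in\A(B)$. By Propositions \ref{molnorm} and \ref{onescale} with $q=1$, the last condition is $(C_1)$.

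We prove \eqref{envelope}. For $a\in\A(B)$, \eqref{gauss} and \eqref{bsize} give $\|e^{-\lambda^2L}a\|_1\lesssim\min\{1,r_B/\lambda\}^{2M}$. Hence $\|a\|_*\lesssim r_B^\alpha$. By Proposition \ref{SY} and \eqref{limits}, $\|h\|_*\lesssim\|\MM_Lh\|_p$ for all $h\in L^\theta$. Since $\|\cdot\|_*$ is a norm, the Hahn--Banach theorem gives the bound $\gtrsim$ in \eqref{envelope}.

For the converse let $\|\ell\|\le1$. By the case $R<2$ of Proposition \ref{onescale}, any $h\in L^\theta$ supported in a ball with $r_B\ge\rho_B$ satisfies $\|h\|_{H^p_L}\lesssim|B|^{1/p-1/\theta}\|h\|_\theta$. So there is $\psi\in L^{\theta'}_{loc}$ such that $\ell(h)=\int\psi h$, with absolute convergence, whenever
\[
\sum_j\big(2^{jn(1/p-1/\theta)}\|h\|_{L^\theta(U_j)}\big)^p<\infty .
\]
This class contains $g$, the Gaussians, and their convolutions with $|g|$. Hence $F(t)=\ell(e^{-tL}g)$ is smooth, and by \eqref{Lsp},
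\[
|F^{(M)}(2t)|=\Big|\int e^{-tL}g(y)\,\ell\big(L^Mp_t(\cdot,y)\big)\,dy\Big|\lesssim t^{\alpha/2-M}\|e^{-tL}g\|_1 .
\]
Thus $\int_0^\infty t^{M-1}|F^{(M)}|\,dt\lesssim\|g\|_*<\infty$. It follows that $F(t)$ differs by a polynomial from
\[
\frac{(-1)^M}{(M-1)!}\int_t^\infty(u-t)^{M-1}F^{(M)}(u)\,du .
\]
By \eqref{limits}, $F(t)\to0$ as $t\to\infty$, so the polynomial is zero. Letting $t\to0$ gives $|\ell(g)|\lesssim\|g\|_*$.

(c) Here $N=0$. Choose $\alpha<\delta'<\min\{\delta,1\}$ and let $\varphi=e^{-(c_0\rho_B)^2L}1$. By Lemma \ref{RHfacts}(iii) and (iv), $\varphi(x_B)\sim1$ and $|\varphi(x)-\varphi(x_B)|\lesssim\min\{1,|x-x_B|/\rho_B\}^{\delta'}$. So for $a\in\A(B)$,
\[
\big|\langle a,T^*\varphi\rangle-\varphi(x_B)\langle a,T^*1\rangle\big|\lesssim\sum_j\omega_j\min\{1,2^jr_B/\rho_B\}^{\delta'}.
\]
The right side is at most $(r_B/\rho_B)^\alpha\sum2^{j\alpha}\omega_j$. If $\alpha=0$, it is also at most $C(\log(\rho_B/r_B))^{-1}\sum(j+1)\omega_j$. These errors do not affect \eqref{C1} or \eqref{C2}.
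\end{proof}

It remains to compare Definition \ref{defT} with the earlier kernel conditions.

\begin{Proposition}\label{kernels}
Assume \eqref{RH}, and let $(\eta_j)$ be a bounded non-negative sequence with $\eta_0=1$. Let $T$ be bounded on $L^\theta$, with a kernel $K$ such that, for all balls $B$ and all $j\ge2$,
\begin{align*}
\|K(\cdot,y)-K(\cdot,x_B)\|_{L^\theta(U_j(B))}&\le\eta_j|2^jB|^{-1/\theta'}&&\text{if }y\in B,\\
\|K(\cdot,x_B)\|_{L^\theta(U_j(B))}&\le\eta_j|2^jB|^{-1/\theta'}&&\text{if }r_B>\rho_B .
\end{align*}
Then $T\in GCZO_L(\omega,\theta)$ with $\omega_j=C\sum_{i\le j}2^{-i\delta}\eta_{j-i}$.
\end{Proposition}

An operator in $GCZO_\rho(\gamma,\theta)$ satisfies these hypotheses with $\eta_j\lesssim2^{-j\gamma}$, and then $\omega_j\lesssim2^{-j\gamma}$ if $\gamma\le\sigma_0$. If $\eta$ satisfies the log-Dini condition, as in \cite{Ky}, then so does $\omega$.

\begin{proof}
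Let $a\in\A(B)$, and let $i\ge0$ be the least integer with $2^ir_B>\rho_B$. We first show that $|\int a|\lesssim2^{-i\delta}$. This is trivial if $i=0$. Otherwise write $a=Lu$ with $u$ supported in $\overline B$. Testing against a cut-off function equal to $1$ near $\overline B$ gives $\int a=\int Vu$. Also $|u|\le\int_0^\infty G_t*|a|\,dt$. By Lemma \ref{RHfacts}(ii),
\[
\Big|\int a\Big|\lesssim\sup_{y\in B}\int_B\frac{V(x)}{|x-y|^{n-2}}\,dx\lesssim\Big(\frac{r_B}{\rho_B}\Big)^\delta\lesssim2^{-i\delta}.
\]

For $j\le1$ the required bound follows from $L^\theta$-boundedness. For $j\ge2$ and $x\in U_j(B)$,
\[
Ta(x)=\int\big(K(x,y)-K(x,x_B)\big)a(y)\,dy+K(x,x_B)\int a .
\]
The first term contributes $\eta_j$. If $j\ge i+2$, the second contributes $C2^{-i\delta}\eta_{j-i}$, by the second hypothesis applied to $2^iB$.

If $j\le i+1$, let $B'=2^{j-2}B$ and compare $K(\cdot,x_B)$ with $T(\chi_{B'}/|B'|)$ on $U_2(B')$. The first hypothesis and $L^\theta$-boundedness give $\|K(\cdot,x_B)\|_{L^\theta(U_j(B))}\lesssim|2^jB|^{-1/\theta'}$. So the second term contributes $C2^{-i\delta}\lesssim2^{-j\delta}\eta_0$.
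\end{proof}

\section{Proofs of the applications and of sharpness}

\subsection{The operators $V^sL^{-s}$}
These are defined by $L^{-s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-tL}dt$. They are bounded on $L^\theta$ for $1<\theta<\sigma/s$ \cite{Su}.

\begin{proof}[\bf Proof of Theorem \ref{appl1}]
Let $T=V^sL^{-s}$. Since $\alpha<2$, we may take $M=1$. Fix $1<\theta<\min\{2,\sigma\}$. Let $a=Lb\in\A(B)$, so that $\|b\|_1\lesssim r_B^2$, and put $d_j=2^jr_B$. For $j\ge2$, $x\in U_j(B)$ and any $A>0$, Lemma \ref{RHfacts}(i) and (iii) give
\begin{equation}\label{Lsa}
|L^{-s}a(x)|\lesssim\int_0^\infty t^{s-1}|Le^{-tL}b(x)|\,dt\le C_A4^{-j}d_j^{2s-n}(1+d_j/\rho_B)^{-A}.
\end{equation}
By the reverse H\"older inequality and Lemma \ref{RHfacts}(ii), $T\in GCZO_L(\omega,\theta)$ with the admissible sequence $\omega_j=C4^{-j}$.

\emph{Sufficiency.} Assume \eqref{morrey} and let $r_B\le\rho_B$. Then
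\begin{equation}\label{TaL1}
\|Ta\|_{L^1(U_j(B))}\lesssim4^{-j}(d_j/\rho_B)^\alpha(1+d_j/\rho_B)^{-2},\qquad j\ge0 .
\end{equation}
For $j\ge2$ this follows from \eqref{Lsa}, using \eqref{morrey} when $d_j\le\rho_B$ and Lemma \ref{RHfacts}(ii) otherwise. For $j\le1$ we use $|L^{-s}a|\lesssim|\cdot|^{2s-n}*|a|$ and
\[
\sup_{y\in B}\int_{B(y,3r_B)}V(x)^s|x-y|^{2s-n}dx\lesssim(r_B/\rho_B)^\alpha,
\]
which follows by summing \eqref{morrey} over dyadic radii, as $\alpha>0$.

Since $|P_B(x)|\lesssim|P|(1+|x-x_B|/\rho_B)$, estimate \eqref{TaL1} gives \eqref{C1}. If $\alpha=1$ and $P\in\QQ(x_B)$, then $|P_B(x)|\lesssim|P||x-x_B|/\rho_B$ by Lemma \ref{annih}. In this case \eqref{TaL1} gives $\osc_B(T^*P_B)\lesssim|P|(r_B/\rho_B)^2\log(e\rho_B/r_B)$, which implies \eqref{C2}. So Theorem \ref{mainRH}(a) applies.

\emph{Necessity.} Assume that $T$ is bounded. By H\"older's inequality and Lemma \ref{RHfacts}(ii), it suffices to consider $r_B\le R=c_1\rho_B$. Let $f=L^sp_{r_B^2}(\cdot,x_B)$. Then $\|f\|_{H^p_L}\lesssim r_B^{\alpha-2s}$ by \eqref{Lsp}, and $Tf=V^sp_{r_B^2}(\cdot,x_B)\ge0$. Two applications of Lemma \ref{RHfacts}(iv) give $e^{-R^2L}Tf\gtrsim R^{-n}\fint_BV^s$ on $B(x_B,R)$. Hence
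\[
R^\alpha\fint_BV^s\lesssim\|Tf\|_{H^p_L}\lesssim r_B^{\alpha-2s},
\]
which is \eqref{morrey}.

If $\alpha\le s\sigma_0$, then \eqref{morrey} follows from H\"older's inequality and Lemma \ref{RHfacts}(ii). If $\alpha>s\sigma_0$, choose $\sigma_0<\nu<\alpha/s$. Then $V=|x|^{\nu-2}$ belongs to $RH_\sigma$, and \eqref{morrey} fails on small balls centred at the origin.
\end{proof}

\subsection{The inverse square potential}
For the potential of Theorem \ref{appl2}, the heat kernel is bounded above and below, with different constants $C$ and $c$, by
\begin{equation}\label{invsq}
C\min\{1,|x|/\sqrt t\}^\tau\min\{1,|y|/\sqrt t\}^\tau\,t^{-n/2}e^{-|x-y|^2/ct};
\end{equation}
see \cite{LS,MS}.

\begin{proof}[\bf Proof of Theorem \ref{appl2}]
The operator $T=VL^{-1}$ is dominated by $V(-\Delta)^{-1}$. By the Stein--Weiss inequality it is bounded on $L^\theta$ for $1<\theta<n/2$. Take $M=1$. If $a=Lb\in\A(B)$, then $Ta=Vb$ is supported in $\overline B$. So Theorem \ref{main} applies with $\omega_j=0$ for $j\ge1$.

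Put $d=r_B+|x_B|$. Then $\|Vb\|_1\lesssim(r_B/d)^2$. This follows from $L^\theta$-boundedness if $|x_B|\le2r_B$, and from \eqref{bsize} otherwise. By \eqref{invsq}, $|P_{B,\lambda}|\lesssim|P|\min\{1,d/\lambda\}^\tau$ on $B$ for $\lambda\ge r_B$. If $\alpha<\tau$, the integral in \eqref{T1} is therefore at most
\[
C\Big(\frac{r_B}d\Big)^{2p}\int_{r_B}^\infty\Big(\frac\lambda{r_B}\Big)^{\alpha p}\min\Big\{1,\frac d\lambda\Big\}^{\tau p}\frac{d\lambda}\lambda\lesssim\Big(\frac{r_B}d\Big)^{(2-\alpha)p}\log\frac{2d}{r_B}\lesssim1 .
\]

If $\alpha\ge\tau$, take a non-zero $b\ge0$ in $C_c^\infty(B_0\setminus\{0\})$ with $a=Lb\in\A(B_0)$. By \eqref{invsq}, $\langle Vb,e^{-\lambda^2L}1\rangle\gtrsim\lambda^{-\tau}$ for $\lambda\ge1$. So the integral in \eqref{T1} diverges for $P=1$.
\end{proof}

\subsection{Sharpness of the hypotheses}

\begin{proof}[\bf Proof of Proposition \ref{sharp}]
(a) Choose $\sigma_0<\nu<\alpha$ and let $V=|x|^{\nu-2}\in RH_\sigma$. Let $0\le\phi\in C_c^\infty$ equal $1$ near the origin, and put $Tf=\langle f,\phi\rangle\phi$. The kernel of $T$ and the function $T^*1$ are smooth with compact support, and $\rho\sim1$ on compact sets. Hence $T\in GCZO_\rho(1,\theta)$ and \eqref{old} holds.

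Let $f_t=Lp_t(\cdot,0)$. Then $\|f_t\|_{H^p_L}\lesssim t^{\alpha/2-1}$ by \eqref{Lsp}. For small $t$, Lemma \ref{RHfacts}(iv) gives
\[
\langle f_t,\phi\rangle=\int p_t(x,0)(V\phi-\Delta\phi)(x)\,dx\ge ct^{\nu/2-1}-C .
\]
Since $\nu<\alpha$, the ratio $\|Tf_t\|_{H^p_L}/\|f_t\|_{H^p_L}$ tends to infinity as $t\to0$.

(b) Let
\[
m=Q\chi_{B_0}+\sum_{j\ge1}\omega_j2^{-jn}\chi_{U_j\cap\{x_1>0\}},
\]
where $Q\in\PP_N$ is chosen so that all moments of $m$ of order at most $N$ vanish. Fix a non-zero real $\psi\in C_c^\infty(B_0)$ and put $Tf=\langle f,\psi\rangle m$. Then $T$ is bounded on $L^\theta$, and $T^*P=0$ for $P\in\PP_N$.

Let $a\in\A(B)$. We may assume that $B$ meets $B_0$, since otherwise $Ta=0$. We have $|\langle a,\psi\rangle|\lesssim\min\{1,r_B^{2M}\}$. Let $j\ge4$, and let $i\ge0$ be the least integer with $2^jr_B\le2^i$. On $U_j(B)$ we have $|m|\lesssim\omega_i2^{-in}$, because consecutive terms of $\omega$ are comparable. The two monotonicity assumptions give $\min\{1,r_B^{2M}\}\omega_i\lesssim\omega_j$. So $|Ta|\lesssim\omega_j|2^jB|^{-1}$ on $U_j(B)$. The indices $j\le3$ are covered by $L^\theta$-boundedness. Thus a non-zero multiple of $T$ lies in $GCZO_{-\Delta}(\omega,\theta)$.

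Some atom has $\langle a,\psi\rangle\ne0$, so it remains to show that $m\notin H^p$. Let $\zeta\in C_c^\infty(B(0,1/2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1/4)$. For $k\ge2$, the vanishing moments give
\[
\Big|\int m(x)(2^{-k}x_1)^N\zeta(2^{-k}x)\,dx\Big|=\int m(x)(2^{-k}x_1)^N\big(1-\zeta(2^{-k}x)\big)dx\gtrsim\tom_k .
\]
So the grand maximal function of $m$ is at least $c2^{-kn}\tom_k$ on $U_k$. It is not in $L^p$, because $\sum(2^{k\alpha}\tom_k)^p=\infty$.
\end{proof}

\end{document}
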